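\documentclass[pre,twocolumn,aps,longbibliography]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\begin{document}

\title{Fine-grained domain counting in 2D lattice systems in linear time
       with $N^{\epsilon}$ memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an algorithm that identifies all the clusters of a 2D square lattice of
$N$ sites in $O(N)$ time with $O(N^{\epsilon})$ words of working memory, for
any fixed $\epsilon>0$. It writes out the sites of each cluster as one list,
and also obtains the hull, the radius of gyration and the wrapping property.
The algorithm is deterministic and only reads the configuration. Its bounds
hold for every configuration, with open or periodic boundaries. For the same
lists, the linked-list method of Sable, Gaur and Angom needs memory of order
$N$. Even the number of clusters requires $\Omega(\sqrt N)$ bits in any method
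based on a fixed number of lattice scans. We avoid this limit by computing each
link when it is needed, with the help of a few small tables whose rate of
failure is bounded through Euler's formula. More generally, with $S$ words and
$\log_2^2N\le S\le N$, the time is $O(N\log N/\log S)$.
\end{abstract}
\maketitle


\section{Introduction}
\label{intro}

Numerical studies of percolation begin by sorting the sites of a configuration
into clusters \cite{stauffer}. The same task arises when counting the domains
formed in a quantum quench, or when measuring the superfluid islands of a Bose
glass \cite{sable}. The number of clusters is usually not enough. The
correlation length depends on the size and the radius of gyration of each
cluster, and the fractal properties depend on its hull.

The standard tool is the Hoshen-Kopelman (HK) algorithm \cite{hoshen}. It scans
the lattice and records which provisional labels belong together. With suitable
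union-find strategies the scan takes time linear in the number of sites $N$
\cite{dillencourt,fiorio}. If only the current columns are retained, the memory
for an $L\times L$ lattice is of order $L=\sqrt N$
\cite{dillencourt,kotwica}. Sable, Gaur and Angom \cite{sable} introduced a
fine-grained alternative, the domain counting (DC) algorithm, which threads a
linked-list through the sites of every cluster. The lists give direct access to
the cluster properties, at the price of several words of memory per site.

Methods with much less memory have been developed in computational geometry and
image processing. A connected planar subdivision can be traversed without
marking anything, by entering each face through a distinguished edge
\cite{gold,deberg}. Bose and Morin \cite{bose} reduced the time for this to
$O(N\log N)$, with a constant number of words. The same bound holds for erasing
a component of a binary image in place \cite{asano}. Thus the known choices are
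linear time with memory of order $\sqrt N$, or small memory with an additional
factor of $\log N$ in the time. We know of no earlier method that takes linear
time on all configurations with $O(N^{c})$ memory for some $c<1/2$, even just
to count the clusters.

In this work we show that every exponent $c>0$ is attainable, and that the
fine-grained output can be kept. We use the usual limited-workspace model
\cite{survey}. A word has $\Theta(\log N)$ bits. Arithmetic on words, access to
memory and reading the state of a site or bond take constant time. The
configuration is read-only and the output is a write-only stream. Neither
counts as working memory.

{\em Theorem}. For any integer $b$ with $2\le b\le\sqrt N$, there is a
deterministic algorithm that writes out the clusters of a site or bond
configuration on the square lattice, with open or periodic boundaries, one
cluster after another. For each cluster it gives a list containing every site
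once, the boundary loops, and whether the cluster wraps around the system. For
each nonwrapping cluster it gives the hull, the center of mass and the radius
of gyration. On every configuration, the time and the number of words of memory
are
\begin{equation}
  O\!\left(N\,\frac{\log N}{\log b}\right)
  \quad\text{and}\quad
  O\!\left(b^2+b\,\frac{\log N}{\log b}\right).
  \label{main}
\end{equation}

For fixed $0<\epsilon\le1$, the choice
$b=\max(2,\lfloor N^{\epsilon/2}\rfloor)$ gives $O(N/\epsilon)$ time and
$O(N^\epsilon)$ words. The choice $b=\lfloor\sqrt S\rfloor$ gives
$O(N\log N/\log S)$ time and $O(S)$ words for $\log_2^2N\le S\le N$. In
particular, $O(\log^2N)$ words suffice for a time of $O(N\log N/\log\log N)$.

Several ingredients are known. The loop description of clusters is that of
Baxter, Kelland and Wu \cite{baxter}. Joining the loops into a tree through
their smallest elements is the idea of Refs.~\cite{gold,deberg,bose}, and the
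tour around a spanning tree is classical \cite{mullin,bernardi}. Checkpoints at
geometrically increasing spacings appear in Refs.~\cite{griewank,barba}, and
emptying a table when it is full is a standard paging rule \cite{karlin}. The
new step is to place such checkpoints on the loops that the tour passes, and to
prove that each level of checkpoints costs only constant time per site on
average, whatever the configuration.

The article is arranged as follows. Section~\ref{loops} maps the domains to
loops, and Sec.~\ref{identify} joins the loops into tours that list the
clusters. Section~\ref{leader} describes the tables and bounds their cost. In
Sec.~\ref{properties} we obtain the boundaries and the cluster properties,
which completes the proof of the theorem. Section~\ref{comparison} compares the
algorithm with other methods, and Sec.~\ref{conclusion} concludes. Two
topological lemmas are proved in the appendixes.


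\section{Mapping domains to loops}
\label{loops}

Consider an $L_x\times L_y$ lattice on the torus, with $L_x,L_y\ge3$ and
$N=L_xL_y$. Every bond is open or closed, and a cluster is a maximal set of
sites connected by open bonds. This covers all the cases in the theorem. For a
site configuration, a bond is open when both its ends are occupied, and the
unoccupied sites are one-site clusters that we omit from the output. For open
boundaries, we close the bonds that cross the edges of the system. The
{\em displacement} of a closed path is the sum of its unit steps in
$\mathbb Z^2$. A cluster {\em wraps} if it contains a closed path of nonzero
displacement.

A {\em dart} $d=(v,u)$ consists of a site $v$ and one of the four unit vectors
$u$. It belongs to the bond from $v$ to $v+u$, whose other dart is
$\bar d=(v+u,-u)$. Let $R$ be the clockwise rotation by $90^\circ$. The
successor of $d$ is
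\begin{equation}
  \sigma d=
  \begin{cases}
    (v,\,Ru) & \text{if the bond is closed},\\
    (v+u,\,R^{-1}u) & \text{if the bond is open}.
  \end{cases}
  \label{succ}
\end{equation}
The map $\sigma$ permutes the $4N$ darts, and both $\sigma$ and $\sigma^{-1}$
take constant time to evaluate. We call its cycles {\em loops}. The length
$\lambda$ of a loop is its number of darts. Reversing the state of a bond
exchanges the successors of its two darts and changes nothing else.

To draw the loops, center a square of side $1/2$ on every site and on the
midpoint of every bond. A {\em thickened cluster} is the union of the squares
of its sites and open bonds. Draw the dart $(v,u)$ as a side of the square of
its bond, starting at $v+(u+R^{-1}u)/4$. It runs in the direction $u$ if the
bond is open, and in the direction $Ru$ if it is closed. It then ends where its
successor starts, and $d$ and $\bar d$ are opposite sides of one square. The
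loops are disjoint simple closed curves. They are the boundaries of the
thickened clusters, with the cluster on the right. For example, an isolated
site has one clockwise loop of four darts.


\section{Domain identification}
\label{identify}

A cluster with holes has several loops. To obtain a single path through the
cluster we join them, by a rule that requires no record of the sites already
visited.

\subsection{Leaders and junctions}

Let $(X,Y)\in[0,L_x)\times[0,L_y)$ be the midpoint of a bond. Order the bonds
by $X^2+Y^2$, and break ties by $X$. Every bond except the first shares a site
with an earlier perpendicular bond. If $X,Y\ge1/2$, this is the bond at
$(X-1/2,Y-1/2)$. For the bond at $(0,y+1/2)$ with $y\ge1$ it is the one at
$(1/2,y)$, and similarly with the coordinates exchanged. The two remaining
bonds, at $(0,1/2)$ and $(1/2,0)$, are the first two, and they share a site.

Order the darts by their bonds, and within a bond put the positive direction
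first. Let $d_0$ be the first dart. The {\em leader} $\Lambda(d)$ is the
smallest dart on the loop through $d$.

{\em Lemma 1}. If $d$ is a leader and $d\ne d_0$, then $\Lambda(\bar d)<d$.

{\em Proof}. If $d$ belongs to the first bond, then $\bar d=d_0$. Otherwise its
bond shares a site with an earlier perpendicular bond. By Eq.~(\ref{succ}), the
predecessor of $(v,Ru)$ always belongs to the bond from $v$ to $v+u$. Hence two
perpendicular bonds at a site have darts that are consecutive on a loop. So the
loop of $d$ or the loop of $\bar d$ contains a dart of the earlier bond. The
loop of $d$ does not, since $d$ is its leader. \hfill$\square$

For a leader $d\ne d_0$, we call the loop of $\bar d$ the {\em parent} of the
loop of $d$, and the bond of $d$ its {\em junction}. By Lemma 1 the loops form
a tree, rooted at the loop of $d_0$, and different edges of the tree have
different junctions. The bond of an arbitrary dart $d$ is a junction exactly
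when
\begin{equation}
  \Lambda(d)\ne\Lambda(\bar d)
  \ \ \text{and}\ \
  \max\{\Lambda(d),\Lambda(\bar d)\}\in\{d,\bar d\}.
  \label{test}
\end{equation}
Throughout, $\sigma$, $\Lambda$ and the word ``loop'' refer to the original
configuration, unless we state otherwise.

\subsection{Tours}

Choose a set $F$ of junctions and imagine their states reversed. The tree edges
in $F$ group the loops into subtrees. For a loop $\gamma$ with leader $r$,
define a sequence $W(\gamma)$ recursively. Write down its darts in the order
\begin{equation}
  \sigma r,\ \sigma^2r,\ \ldots,\ r.
  \label{order}
\end{equation}
After each dart $e$ for which $\bar e$ is the leader of a child $\gamma'$ with
junction in $F$, insert $W(\gamma')$.

{\em Lemma 2}. The loops of the modified configuration are the sequences
$W(\gamma)$, where $\gamma$ is the top loop of a subtree.

{\em Proof}. At an insertion, the new successor of $e$ is $\sigma\bar e$, the
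first dart of $W(\gamma')$. The last dart of $W(\gamma')$ is the leader
$\bar e$, and its new successor is $\sigma e$, the next dart of $\gamma$ in
cyclic order. All other successors are unchanged. \hfill$\square$

We use two choices of $F$. Reversing all the junctions gives one curve through
all $4N$ darts, the {\em global tour}. Reversing only the open junctions gives
the {\em cluster tours}. Since bonds are only closed in this case, each cluster
tour stays within one cluster. The leader of its top loop is called its
{\em seed}. The seeds are $d_0$ and the leaders whose bonds are closed.

No reversal is stored. At a dart $d$ we request $\Lambda(d)$. On the global
tour, or if the bond is open, we also request $\Lambda(\bar d)$ and apply
Eq.~(\ref{test}). We then move to $\sigma\bar d$ if the bond is in $F$, and to
$\sigma d$ otherwise. A tour starts at $\sigma r$, where $r$ is $d_0$ or the
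seed, and stops when it returns there.

\subsection{Listing the clusters}
\label{listing}

The following lemma is proved in Appendix~\ref{appB}.

{\em Lemma 3}. With at most one exception, every cluster has exactly one
cluster tour, and this tour has zero displacement. The exceptional cluster, if
there is one, has exactly two tours, both of nonzero displacement.

The algorithm follows the global tour, and so meets every seed once. At a seed
it pauses and follows the cluster tour without output, to find the
displacement. There are three possibilities.

{\em Case A}: The displacement is zero. The tour is repeated with output.

{\em Case B}: The displacement is nonzero for the first time. The seed is
saved.

{\em Case C}: The displacement is nonzero for the second time. The saved tour
and the present tour are followed in succession, with output.

In Cases A and C every dart of one cluster is visited exactly once. We write
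out the site $v$ on visiting the dart $(v,u)$ with $u=(0,1)$. This produces the
list of the cluster, which takes the place of the stored linked-list of
Ref.~\cite{sable}. Apart from answering the requests for leaders, the procedure
takes $O(N)$ time and $O(1)$ words.


\section{Finding the leaders}
\label{leader}

A request can be answered by walking around the loop, but a long loop would
then be walked many times. We therefore remember the answer at a few
checkpoints near the places where it was recently needed.

By a {\em route} we mean either the global tour, or the one or two tours of a
single cluster taken in succession. A route consists of whole loops, and every
dart requested on a route belongs to that route. One set of tables serves the
global tour, and a second set is reused for all the clusters.

\subsection{The tables}

Let $\ell_j=b^j$. There is a table $T_j$ for each level $j\ge0$ with
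$\ell_j<4N$. An entry consists of a dart and its leader. To answer a request
for $d$, on a loop of length $\lambda$, we try $j=0,1,2,\ldots$ in turn.

{\em Step 1}: Follow the loop from $d$ for at most $\ell_j$ steps. If it
returns to $d$, answer with the smallest dart seen.

{\em Step 2}: Otherwise, if one of $d,\sigma d,\ldots,\sigma^{\ell_j-1}d$ is in
$T_j$, answer with the leader stored there.

{\em Step 3}: Otherwise the request {\em misses} at level $j$, and we go to
level $j+1$.

The answer is always correct, and Step 1 succeeds once $\ell_j\ge4N$. A miss at
level $j$ implies $\lambda>\ell_j$. We give it the {\em weight}
\begin{equation}
  w=\min(\lambda,\ell_{j+1}).
  \label{weight}
\end{equation}

When the answer is known, we refill each table $T_j$ at which the request
missed. If $\lambda\le\ell_{j+1}$, we enter the darts $\sigma^{m\ell_j}d$ with
$0\le m\ell_j<\lambda$. If $\lambda>\ell_{j+1}$, we enter those with
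$-b\le m\le b$. Either way this takes $O(w)$ steps along the loop and adds at
most $3w/\ell_j$ entries. Afterwards, each dart $\sigma^t d$ with
$|t|<\ell_{j+1}$ has an entry fewer than $\ell_j$ steps ahead of it. Hence none
of these darts can miss at level $j$ until $T_j$ is emptied.

All tables are empty at the start of a tour and are emptied at its end. In
addition, $T_0$ is emptied after every $b$ steps of the tour. For $j\ge1$,
$T_j$ is emptied at the end of any step in which the total weight of the misses
at level $j$, since it was last emptied, reaches $42\,\ell_{j+1}$.

\subsection{Storage and lookup}
\label{storage}

Step 2 can be done in constant time per dart, without hashing. We address darts
by their direction and by the offset of their site from a reference site. Each
component of the offset is reduced modulo $L_x$ or $L_y$ to its least absolute
value, with ties taken as positive.

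Between two emptyings of $T_0$ the tour makes at most $b$ steps. All darts
requested or entered at level $0$ in this time lie within distance $2b$ of the
site where these steps began. So $T_0$ is an array of $O(b^2)$ cells, together
with a list of the filled cells that is used to empty it.

For $j\ge1$ the table is an unordered list. A step of the tour makes at most
two requests, so the accumulated weight stays below $44\,\ell_{j+1}$, and the
list has at most $132\,b$ entries. We carry out Step 2 in $\ell_j/b$ batches of
$b$ consecutive darts. The darts of a batch are marked in a scratch array of
$O(b^2)$ cells, with the first site of the batch as reference. Each entry of
$T_j$ is tested against this array in constant time, and the marks are then
removed. A batch thus costs $O(b)$.

There are $O(\log N/\log b)$ tables, which gives the memory bound in
Eq.~(\ref{main}). The arrays are initialized once, in $O(b^2)=O(N)$ time.

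A miss of weight $w$ at level $j$ causes a search at level $j+1$ and a refill
of $T_j$. Step 1 of that search costs $O(w)$. Step 2 is reached only if
$\lambda>\ell_{j+1}$, and then it also costs $O(w)$. The cost of emptying a
table is charged to its entries. So a route of $n$ darts takes time
\begin{equation}
  O\Big(n+\sum_j M_j\Big),
  \label{cost}
\end{equation}
where $M_j$ is the total weight of its misses at level $j$.

\subsection{Total weight of the misses}

Fix a route and a level $j$, and write $\ell=\ell_{j+1}$. The emptyings of
$T_j$ divide the route into $q$ {\em windows} of consecutive steps, each within
one tour. Let $n_j$ be the total length of those loops of the route that are
longer than $\ell_j$. Only these loops can cause a miss at level $j$.

For the analysis, write each of these loops in the order (\ref{order}) and cut
it into {\em segments} of $\ell$ consecutive darts, the last one possibly
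shorter. Give a segment $s$ the weight $w_s=\min(\lambda,\ell)$ of its loop.
Since $\lceil\lambda/\ell\rceil\min(\lambda,\ell)\le2\lambda$, we have
\begin{equation}
  \sum_s w_s\le2n_j,\qquad w_s\le w_*\equiv\min(\ell,n_j).
  \label{wsum}
\end{equation}

After a miss at one dart of a segment, the refill protects all the darts of
that segment until the window ends. Hence, if $m(s)$ is the number of windows
in which some dart of $s$ is requested,
\begin{equation}
  M_j\le\sum_s w_s\,m(s).
  \label{mj}
\end{equation}
A single segment can be requested in many windows. But tours do not cross, and
this limits how often it can happen. We prove the following in
Appendix~\ref{appA}, where $(x)_+=\max(x,0)$.

{\em Lemma 4}. For any division of a route into $q$ windows,
\begin{equation}
  \sum_s\big(m(s)-6\big)_+\le21\,q.
  \label{euler}
\end{equation}

Equations (\ref{wsum})--(\ref{euler}) give
\begin{equation}
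  M_j\le12\,n_j+21\,q\,w_*.
  \label{key}
\end{equation}
A route has at most two tours. For $j\ge1$, each window other than the last of
its tour contains misses of total weight at least $42\,\ell$. Thus
$q\le2+M_j/(42\,\ell)$, and Eq.~(\ref{key}) becomes
\begin{equation}
  M_j\le54\,n_j+\tfrac12M_j,
  \quad\text{so that}\quad M_j\le108\,n_j.
  \label{level}
\end{equation}
For $j=0$ we have $n_0=n$, $\ell=b$ and $q\le2+n/b$. Equation~(\ref{key}) then
gives $M_0\le75\,n_0$.

A loop of length $\lambda$ contributes to $n_j$ for exactly
$\lceil\log_b\lambda\rceil$ values of $j$. By Eq.~(\ref{cost}), the time for a
route is therefore
\begin{equation}
  O\Big(\sum_{\text{loops}}\lambda\,\lceil\log_b\lambda\rceil\Big),
  \label{route}
\end{equation}
with the sum over the loops of that route. A trial run of one tour of the
exceptional cluster is the first part of a route of that cluster, so it obeys
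the bound for that route. Each loop belongs to the global route and to the
route of one cluster, and it is counted a bounded number of times in
Sec.~\ref{listing}. The lengths of all the loops add up to $4N$. This proves
the time bound in Eq.~(\ref{main}).


\section{Boundaries and cluster properties}
\label{properties}

The remaining quantities are obtained while a cluster is being listed. They
need $O(1)$ further words, and further time proportional to its size.

\subsection{Boundary loops and wrapping}

The route of a cluster meets the leader of each of its loops once, and
recognizes it by $\Lambda(d)=d$. At that moment we walk around the loop with
$\sigma$, write it out, and find its displacement. We also count the sites $V$,
the open bonds $E$ and the loops $f$ of the cluster. The thickened cluster is
an orientable surface with $f$ boundary curves, so its genus $g$ is given by
\begin{equation}
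  V-E+f=2-2g.
\end{equation}
If $g=1$, it contains two closed curves that cross exactly once. These have
nonzero displacement, and the cluster wraps. If $g=0$, every closed path in the
cluster is homologous to an integer combination of its loops. The cluster then
wraps if and only if one of its loops has nonzero displacement.

\subsection{Hull and correlation length}

A nonwrapping cluster lifts to a bounded set in the plane. Its hull is its only
clockwise loop, and the other loops surround holes. By Eq.~(\ref{succ}), the
direction $u$ turns clockwise at a closed bond and anticlockwise at an open
one. So the number of darts at closed bonds minus the number at open bonds is
$4$ on the hull and $-4$ on every other loop. This identifies the hull.

Adding up the unit steps of the cluster tour gives the unwrapped position
$\mathbf r$ of each site. For a nonwrapping cluster this position does not
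depend on the path taken, so no enlarged copy of the lattice is needed. The
center of mass is $\sum\mathbf r/V$, and the radius of gyration $R_g$ follows
from
\begin{equation}
  V^2R_g^2=V\sum|\mathbf r|^2-\Big|\sum\mathbf r\Big|^2.
  \label{gyration}
\end{equation}
All these sums are integers of $O(\log N)$ bits. This completes the proof of
the theorem.

The correlation length used in Ref.~\cite{sable} is
\begin{equation}
  \xi^2=\frac{\sum V^2R_g^2}{\sum V^2},
\end{equation}
with both sums over the nonpercolating clusters. It is obtained exactly, with
two more running sums. For open boundaries, the spanning clusters are
recognized from their extreme coordinates.


\section{Comparison with other methods}
\label{comparison}

\subsection{Scanning algorithms}

The HK and DC algorithms read the lattice one column at a time. A standard
fooling-set argument \cite{kushilevitz} shows that no algorithm of this kind
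can reach the memory in our theorem. Suppose that a deterministic algorithm
with $B$ bits of memory counts the clusters of an open $L\times L$ lattice in
$p$ scans. Let $m=\lfloor L/4\rfloor$, and choose two sets $A$ and $A'$, each
with $m$ of the rows $0,2,\ldots,4m-2$. Occupy the rows $A$ in the last column
but one, the rows $A'$ in the last column, and nothing else. There are
$|A\cup A'|$ clusters.

In each scan, record the memory just before the last column and at the end.
Suppose the inputs $(A,A)$ and $(A',A')$ have the same record, with $A\ne A'$.
Then $(A,A')$ has that record too, and receives the wrong answer $m$. All the
records must therefore differ, and
\begin{equation}
  2pB\ge\log_2\binom{2m}{m},
  \quad\text{so}\quad B=\Omega(\sqrt N/p).
\end{equation}
Our algorithm is not subject to this bound because the configuration determines
the order in which the sites are read.

This has a cost: the configuration must remain available for reading. It may be
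a stored order-parameter field to which a threshold is applied. It may also be
computed on demand from the coordinates, as with a counter-based random number
generator, and then no array of the size of the lattice is present. Note also
that our output is ordered by cluster. For labels written in the order of the
scan, Asano and Bereg \cite{asanobereg} obtain $O(N\log N)$ time with
$O(\sqrt N)$ memory. We do not treat that problem.

\subsection{Neighbor search and traversal without marks}

The recursive neighbor search can identify one chosen cluster without examining
the others, but it has to mark every site of that cluster. With open boundaries
our method has the same ability, without the marks. No cluster is exceptional
in this case. From any dart of the cluster we walk around its loop to find the
leader, and pass to the parent loop until the leader is a seed. No loop is
walked twice. By Eq.~(\ref{route}), once the arrays have been initialized, a
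cluster of $V$ sites is listed in $O(V\lceil\log_b4V\rceil)$ time. This is
$O(V)$ when $b$ is a fixed power of $N$.

The method of Bose and Morin \cite{bose} decides whether an edge is the
smallest on its face by searching in both directions until it meets a smaller
one. A face of length $\lambda$ costs $O(\lambda\log\lambda)$ in total.
Equation~(\ref{route}) reduces this by a factor of $\log b$. For constant $b$
their method is preferable, since it needs only $O(1)$ words. For every
$b$ that grows with $N$, our time bound is asymptotically smaller.


\section{Conclusion}
\label{conclusion}

We have shown that fine-grained cluster analysis on the square lattice can be
done in linear time with $O(N^\epsilon)$ working memory, for any fixed
$\epsilon>0$. This improves on the memory of order $N$ of the linked-list
algorithm, and on the memory of order $\sqrt N$ of the best scanning
algorithms. No assumption is made about the distribution of the configurations.
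The bounds therefore apply at criticality, and to correlated domains such as
those of the Bose-Hubbard model.

The result is asymptotic. We have not implemented the algorithm or optimized
its constants, and we expect a scan to be faster whenever its arrays fit in
memory. The proof relies on the boundaries being curves, so it does not extend
to three dimensions. Whether linear time is possible with polylogarithmic
memory remains open.


\appendix

\section{Counting the requests}
\label{appA}

We prove Lemma 4 in two steps. The first refines the windows, so that few
windows can request the darts of any one piece. The second counts the pieces
that meet each segment.

{\em Refining the windows}. By Lemma 2, the route consists of one or two loops
of a modified configuration. Draw them as in Sec.~\ref{loops}. Each window is
an arc of one of these curves. Shorten the arcs slightly at their ends, so that
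they are disjoint. For every bond whose two darts lie in different windows,
draw a {\em chord} across the square of the bond, between the midpoints of the
two darts. The chords are disjoint and meet the curves only at their ends. Each
end leaves its window on the left or on the right.

Contract every window to a point. The chords form a graph on the torus with $q$
vertices. It may have multiple edges, but no edge joins a vertex to itself. Two
chord ends that are successive along the same side of a window are also
successive around the vertex. They form a corner of one of the walks that bound
the faces of the graph. Call this corner a {\em break} if the two chords lead
to different windows.

There is no boundary walk of length one. A walk of length two runs between a
single pair of vertices, and so has no break. Consider a connected component
with $V'$ vertices, $E'\ge1$ edges and $F'$ boundary walks, of lengths $k_i$.
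Its genus is at most one, so $V'-E'+F'\ge0$, and
\begin{equation}
  \sum_i(k_i-2)=2E'-2F'\le2V'.
\end{equation}
Since $k\le3(k-2)$ for $k\ge3$, the walks of length at least three have at most
$6V'$ corners. There are thus at most $6q$ breaks in all.

At every break, cut the window somewhere between the two darts concerned. This
divides the route into at most $7q$ {\em pieces} of consecutive steps. In each
piece, all chords on the left lead to one window, and all chords on the right
lead to one window. A dart $e$ is requested only when the route is at $e$ or at
$\bar e$. So the darts of a piece are requested in at most three windows, one
of which is its own. If $h(s)$ is the number of pieces that contain a dart of
the segment $s$, then
\begin{equation}
  m(s)\le3\,h(s).
  \label{three}
\end{equation}

{\em Counting the pieces}. Of any two distinct segments, at least one has no
dart of the other between its first and last darts in the order of the route.
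For segments of the same loop this holds because the route visits the darts of
that loop in the order (\ref{order}). For segments of different loops, one of
the loops, say $\gamma'$, is not an ancestor of the other within a subtree of
Lemma 2. Then $W(\gamma')$ is an unbroken stretch of the route that contains
all of $\gamma'$ and no dart of the other loop.

Call a piece {\em inner} for $s$ if $s$ has darts before it, in it, and after
it. If a piece were inner for two segments, each of them would have a dart
between the first and last darts of the other. So a piece is inner for at most
one segment. Any other piece that meets $s$ contains the first or the last dart
of $s$, and there are at most two such pieces. Hence
\begin{equation}
  \sum_s\big(h(s)-2\big)_+\le7q.
\end{equation}
Together with Eq.~(\ref{three}), this gives Eq.~(\ref{euler}).
\hfill$\square$


\section{Cluster tours on the torus}
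\label{appB}

Here we prove Lemma 3. Close the open junctions one at a time. By Lemma 2, just
before a junction is closed its two darts lie on different curves. The curve
through one of them passes along the bond and returns to its starting site
without using that bond again. So the ends of the bond remain connected, and
the clusters are unchanged as sets of sites. The cluster tours are the boundary
curves of the thickened clusters of the final configuration.

Each tour has a thickened cluster on its right, and a connected component of
the complement of the thickened clusters on its left. The interior of the
square of a closed junction lies in this complement. The two tours that it
links therefore have the same component on their left. The closed junctions are
the remaining edges of the tree of loops, so they link all the tours together.
Thus all the tours have one and the same component $D$ on their left.

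We use two elementary facts about the torus. A simple closed curve separates it
if and only if the curve has zero displacement. Two disjoint nonseparating
curves cut it into two annuli.

If a cluster has a single tour, that tour is its whole boundary. It separates
the torus, and its displacement is zero. Suppose instead that a cluster $K$ has
distinct tours $\alpha$ and $\beta$. From the right side of $\alpha$ we can
travel through $K$ to $\beta$, cross into $D$, and reach the left side of
$\alpha$. So $\alpha$ is nonseparating, and the same holds for every tour of
$K$.

Now $\alpha$ and $\beta$ cut the torus into two annuli. One contains the
interior of the thickened cluster $K$, and the other contains $D$. A third
nonseparating tour, of any cluster, would run around one of the annuli and
separate $\alpha$ from $\beta$ within it. This is impossible, because the
interior of $K$ and the set $D$ are each connected, avoid all tours, and reach
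both $\alpha$ and $\beta$. Hence $\alpha$ and $\beta$ are the only
nonseparating tours. It follows that $K$ has exactly two tours and that every
other cluster has one. \hfill$\square$


\end{document}
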